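\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}^{+}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\rt}[4]{\{#1\}\ #2\sim #3\ \{#4\}}
\newcommand{\skp}{\mathbf{skip}}
\newcommand{\abort}{\mathbf{abort}}
\newcommand{\coin}{\mathbf{coin}}
\newcommand{\ifm}{\mathbf{if}\ (\Box m\cdot M=m\to S_m)\ \mathbf{fi}}
\newcommand{\whl}[1]{\mathbf{while}\ M=1\ \mathbf{do}\ #1\ \mathbf{od}}
\newcommand{\qOTL}{\mathsf{qOTL}}
\newcommand{\eRHL}{\mathsf{eRHL}}
\newcommand{\low}{\sqsubseteq}
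\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Complete Quantum Relational Hoare Logics\\
without Termination Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a proof system for quantum relational Hoare judgments that is sound
and complete for all while-programs and all assertions bounded from below,
in finite or countably infinite dimension. Earlier completeness theorems
require almost-sure termination. No rule of our system has a side condition
on the semantics of a compound program. Completeness comes from a duality
rule for partial couplings and from a loop rule that certifies exact lower
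bounds with a single supermartingale. The system uses assertions with
negative values, and we prove that it must: no compositional system over
positive assertions is complete. In particular, the rules of $\qOTL$ are
incomplete for programs that may diverge.
\end{abstract}

\section{Introduction}

A relational Hoare judgment $\rt{P}{S_1}{S_2}{Q}$ compares the executions of
two programs. For quantum programs it is usually interpreted by
couplings~\cite{unruh,rqpd,liunruh}: for each joint input, the two outputs
must admit a joint state in which the expectation of $Q$ is at most the
initial expectation of $P$. A coupling can exist only if both programs
terminate with the same probability. The logic $\qOTL$ of Barthe, Gao, Wang
and Zhou~\cite{qotl} therefore uses \emph{partial} couplings, which may match
terminating runs of one program with diverging runs of the other.

The logic $\qOTL$ is sound for all programs. By optimal transport duality, it
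is complete when the state space is finite-dimensional, the postcondition is
bounded, and both programs are almost surely terminating (AST). Barthe
\textit{et al.}~\cite{inf} subsequently removed the first two restrictions.
All their logics assume AST, and they ask whether duality for partial
couplings can support a complete logic without this assumption. The
completeness theorems for the probabilistic logic $\eRHL$ assume AST as
well~\cite{erhl,qotl}.

There are two obstacles. First, duality is used in~\cite{qotl,inf} to reduce
to postconditions $Y_1\otimes I+I\otimes Y_2$, whose expectation is the same
in every coupling. It is not the same in every partial coupling. The second
obstacle is specific to quantum programs. Invariant rules over positive
assertions prove partial correctness, so their conclusions remain true when a
subprogram is made to diverge. We show that validity lacks this property: a
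quantum judgment can be true only because some subprogram terminates often
enough. A complete logic must therefore prove exact lower bounds on
termination probabilities.

\subsubsection*{Contributions}
Our main result answers the question of~\cite{inf}. With the validity
of~\cite{qotl} and the assertions of~\cite{inf}, we give a proof system in
which
\[
 \vDash\rt{P}{S_1}{S_2}{Q}\quad\iff\quad\vdash\rt{P}{S_1}{S_2}{Q}
\]
for all $S_1,S_2,P,Q$. It differs from the core of $\qOTL$ in two rules. The
duality rule now tests each program separately against $\skp$, and its AST
side condition disappears. A second loop rule admits invariants with negative
values, provided that a ranking assertion controls their negative part. We
show that every loop has a suitable ranking assertion, even if it diverges
with positive probability or has infinite expected running time. As
in~\cite{qotl,inf}, completeness is relative to reasoning about assertions.

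Our second result explains why the system has to change. We give a valid
judgment between one-qubit programs, with projectors as assertions, that has
no compositional proof using positive assertions only. This remains so if
rules may use arbitrary facts about AST programs. Thus the completeness
theorem of~\cite{qotl} becomes false if its AST hypothesis is simply deleted,
and adding more rules of the same kind cannot repair it.

Finally, our argument is uniform in the class of joint states used for
couplings. It covers classical-quantum programs, probabilistic programs, and
couplings in the closed cone of separable states. Whether duality yields
completeness for separable couplings was left open in~\cite{qotl}.

\subsection*{Summary of contributions}
\begin{itemize}
\item A sound and complete relational logic for arbitrary programs and
 assertions (Theorems~\ref{thm:sound} and~\ref{thm:complete}).
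\item Incompleteness of every compositional logic over positive assertions,
 including the core of $\qOTL$ (Theorem~\ref{thm:nogo}).
\item Complete reasoning about exact couplings, projective judgments,
 equivalence and refinement, without termination assumptions
 (Theorem~\ref{thm:kappa} and Proposition~\ref{prop:equiv}).
\item A complete system for $\eRHL$ validity of all probabilistic
 while-programs, in which positive assertions do suffice
 (Theorem~\ref{thm:prob}).
\end{itemize}
Proofs that do not follow their statements are in the appendices.

\section{Notation and Preliminaries}

\paragraph{States and maps.}
Hilbert spaces have finite or countably infinite dimension. We write
$\TT(\HH)$ for the positive trace-class operators, and $\DD(\HH)$ and
$\DD^1(\HH)$ for those of trace at most one and exactly one. Limits of states
are taken in trace norm. A quantum operation is a completely positive
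trace-nonincreasing map, and a channel is a trace-preserving one. When an
operation on one tensor factor is applied to a joint state, it acts as the
identity on the other factor. We set $0\cdot\infty=0$.

\paragraph{Assertions.}
It is convenient to identify an assertion with its expectation functional.

\begin{definition}[Assertion]
An \emph{assertion} $A$ on $\HH$ is a map $\TT(\HH)\to(-\infty,+\infty]$,
written $\rho\mapsto\tr(A\rho)$, that is additive, positively homogeneous and
lower semicontinuous, and satisfies $\tr(A\rho)\ge-c\tr(\rho)$ for some real
$c$ and all $\rho$. It is \emph{positive} if one can take $c=0$, and
\emph{bounded} if it is given by a bounded self-adjoint operator. We write
$A\low B$ if $\tr(A\rho)\le\tr(B\rho)$ for all $\rho$.
\end{definition}

A self-adjoint operator that is bounded below, possibly with an eigenspace
for $+\infty$, defines an assertion as the supremum of its bounded
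truncations. This covers the infinite-valued predicates of~\cite{qotl} and
the linear relations of~\cite{inf}. Every assertion arises in this
way~\cite{haagerup}, although we do not need that fact.

Assertions are closed under sums and nonnegative multiples, and positive
assertions are closed under countable sums. We define $\EE^\dagger(A)$,
$A\otimes I$ and $I\otimes A$ by precomposing $A$ with the operation $\EE$,
with $\tr_2$ and with $\tr_1$, respectively, and we put
$A\boxplus B=A\otimes I+I\otimes B$. For a convergent series in $\TT(\HH)$,
\begin{equation}\label{eq:add}
 \tr\Big(A\sum_k\rho_k\Big)=\sum_k\tr(A\rho_k).
\end{equation}
For positive $A$, additivity gives ``$\ge$'' and lower semicontinuity gives
``$\le$''. The general case follows by adding $cI$.

\section{Quantum Couplings and Optimal Transport}\label{sec:ot}

\subsection{Partial Couplings}
Fix a nonzero closed convex cone $\KK\subseteq\TT(\HH_1\otimes\HH_2)$ of
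allowed joint states, and let $\KK^1$ be the set of its elements of trace
one. The setting of~\cite{qotl} is the \emph{full cone}
$\KK=\TT(\HH_1\otimes\HH_2)$, which the reader may keep in mind throughout.
For assertions on $\HH_1\otimes\HH_2$, we write $P\preceq Q$ if
$\tr(P\rho)\le\tr(Q\rho)$ for all $\rho\in\KK$. For the full cone this is the
L\"owner order $\low$.

\begin{definition}[Partial Coupling~\cite{qotl}]
A \emph{partial coupling} of $\rho_1\in\DD(\HH_1)$ and $\rho_2\in\DD(\HH_2)$
is a $\sigma\in\KK$ such that
\[
 \tr_2(\sigma)\low\rho_1,\qquad \tr_1(\sigma)\low\rho_2,\qquad
 \tr(\rho_1)+\tr(\rho_2)\le1+\tr(\sigma).
\]
It is \emph{exact} if the first two inequalities are equalities.
\end{definition}

For later applications, we allow a penalty
$\kappa=(\kappa_1,\kappa_2)\in[0,\infty]^2$ on the mass left uncoupled. The
transport cost of an assertion $Q$ is
\[
 T^\kappa_Q(\rho_1,\rho_2)=\inf_\sigma\Big(\tr(Q\sigma)
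   +\sum_{i=1,2}\kappa_i\big(\tr(\rho_i)-\tr(\sigma)\big)\Big),
\]
where $\sigma$ ranges over partial couplings and $\inf\emptyset=+\infty$.
We omit $\kappa$ when it is $(0,0)$.

\subsection{Duality Theorems}
Let $\YY_\kappa(Q)$ be the set of triples $(Y_1,Y_2,n)$, with $Y_i$ a bounded
assertion on $\HH_i$ and $n\ge0$ real, such that
\begin{equation}\label{eq:dual}
 Y_1\boxplus Y_2\preceq Q+nI,\qquad
 Y_1\low(n+\kappa_1)I,\qquad Y_2\low(n+\kappa_2)I .
\end{equation}
The \emph{potentials} $Y_1,Y_2$ are not required to be positive.

\begin{theorem}[Duality for Partial Couplings]\label{thm:dual}
The function $T_Q^\kappa$ is lower semicontinuous, its defining infimum is
attained whenever it is finite, and
\[
 T^\kappa_Q(\rho_1,\rho_2)=\sup_{(Y_1,Y_2,n)\in\YY_\kappa(Q)}
   \big(\tr(Y_1\rho_1)+\tr(Y_2\rho_2)-n\big).
\]
\end{theorem}

For the full cone, $\kappa=(0,0)$, finite dimension and bounded positive $Q$,
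the formula is a reparametrization of the Strassen theorem for partial
couplings in the appendix of~\cite{qotl}. For the full cone and normalized
states it is the duality theorem of~\cite{inf}. We give a direct proof by
convex analysis. Evaluating the formula at the outputs of two operations
immediately yields the following.

\begin{theorem}[Duality under Data Processing]\label{thm:dp}
For quantum operations $\EE_1,\EE_2$ and assertions $P,Q$, the following are
equivalent:
\begin{enumerate}
\item $T^\kappa_Q\big(\EE_1(\tr_2\rho),\EE_2(\tr_1\rho)\big)\le\tr(P\rho)$
 for all $\rho\in\KK^1$;
\item $\EE_1^\dagger(Y_1)\boxplus\EE_2^\dagger(Y_2)\preceq P+nI$ for all
 $(Y_1,Y_2,n)\in\YY_\kappa(Q)$.
\end{enumerate}
\end{theorem}

\section{Quantum Programs}\label{sec:prog}

\subsection{Syntax and Semantics}
Programs are generated by
\[
 S::=\skp\mid a\mid S;S'\mid\ifm\mid\whl{S}.
\]
An atomic command $a$ denotes a channel $\EE_a$. In
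$\mathsf{qWhile}$~\cite{ying}, the atomic commands are the initializations
$q:=\ket0$ and the unitaries $\bar q:=U[\bar q]$. A measurement $M=\{M_m\}$
has at most countably many outcomes and satisfies $\sum_mM_m^\dagger M_m=I$.
Loop guards have outcomes $0$ and $1$. With $\MM_m(\rho)=M_m\rho M_m^\dagger$,
each program denotes a quantum operation:
\begin{gather*}
 \sem{\skp}=\mathrm{id},\qquad\sem a=\EE_a,\qquad
 \sem{S;S'}=\sem{S'}\circ\sem S,\\
 \sem{\ifm}=\sum_m\sem{S_m}\circ\MM_m,\\
 \sem{\whl S}=\sum_{k\ge0}\MM_0\circ(\sem S\circ\MM_1)^k .
\end{gather*}
The series converge on each state. A program is AST if it denotes a channel.
Left programs act on $\HH_1$ and right programs on $\HH_2$.

\subsection{Admissible Cones}
From now on we assume that $\KK$ is \emph{admissible}, meaning that
\begin{itemize}
\item[(K1)] $\KK$ is preserved by the maps $\EE_a$ and $\MM_m$ of the
 language, on either side;
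\item[(K2)] $\tr_2(\rho)\otimes\tr_1(\rho')\in\KK$ for all
 $\rho,\rho'\in\KK$.
\end{itemize}
The full cone is always admissible. So is the \emph{separable cone}, the
closed convex cone generated by product states. For classical-quantum
programs, one takes the elements of either cone that are block-diagonal in
the classical variables. For probabilistic programs, one takes the
\emph{diagonal cone} of operators diagonal in the basis of pairs of memories.
Atomic commands are then stochastic maps, and guards are diagonal projective
measurements.

\section{A Complete Quantum Relational Hoare Logic}\label{sec:logic}

\subsection{Definition}
A judgment has the form $Z:\rt{P}{S_1}{S_2}{Q}$, where the assertions $P,Q$
on $\HH_1\otimes\HH_2$ may depend on a logical variable $z\in Z$. We omit $Z$
when it plays no role.

\begin{definition}[Validity, cf.~\cite{qotl}]
We write $\vDash Z:\rt{P}{S_1}{S_2}{Q}$ if, for all $z\in Z$ and
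$\rho\in\KK^1$, the outputs $\sem{S_1}(\tr_2\rho)$ and $\sem{S_2}(\tr_1\rho)$
have a partial coupling $\sigma$ with $\tr(Q\sigma)\le\tr(P\rho)$.
\end{definition}

Take $\KK$ to be the full cone. For positive assertions in finite dimension,
this is validity in~\cite{qotl}. For AST programs every partial coupling of
the outputs is exact, and we recover validity in~\cite{inf}.

\begin{lemma}\label{lem:valid}
\begin{enumerate}
\item $\vDash\rt{P}{S_1}{S_2}{Q}$ if and only if
 $T_Q(\sem{S_1}(\tr_2\rho),\sem{S_2}(\tr_1\rho))\le\tr(P\rho)$ for all
 $\rho\in\KK^1$.
\item $\vDash\rt{P}{S}{\skp}{Q}$ if and only if each $\rho\in\KK$ has a
 \emph{witness}, that is, a $\sigma\in\KK$ with
 \[
  \tr_2\sigma=\sem S(\tr_2\rho),\qquad\tr_1\sigma\low\tr_1\rho,\qquad
  \tr(Q\sigma)\le\tr(P\rho).
 \]
\item $\vDash\rt{P}{S}{\skp}{A\otimes I}$ if and only if
 $\sem S^\dagger(A)\otimes I\preceq P$.
\end{enumerate}
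\end{lemma}

\begin{figure}[t]
\small
\textbf{Two-sided and structural rules}
\begin{gather*}
\text{(skip)}\ \ \frac{}{\vdash Z:\rt{P}{\skp}{\skp}{P}}\qquad
\text{(csq)}\ \ \frac{P'\preceq P\quad\vdash Z:\rt{P'}{S_1}{S_2}{Q'}\quad
  Q\preceq Q'}{\vdash Z:\rt{P}{S_1}{S_2}{Q}}\\[6pt]
\text{(seq)}\ \ \frac{\vdash Z:\rt{P}{S_1}{S_2}{Q}\qquad
  \vdash Z:\rt{Q}{S_1'}{S_2'}{R}}{\vdash Z:\rt{P}{S_1;S_1'}{S_2;S_2'}{R}}
\end{gather*}
\textbf{One-sided rules}
\begin{gather*}
\text{(atom-L)}\ \ \frac{}{\vdash Z:\rt{\EE_a^\dagger(Q)}{a}{\skp}{Q}}\\[6pt]
\text{(if-L)}\ \ \frac{\forall m.\ \vdash Z:\rt{P_m}{S_m}{\skp}{Q}\qquad
  \exists c\,\forall m.\ {-cI}\low P_m}
  {\vdash Z:\rt{\sum_m\MM_m^\dagger(P_m)}{\ifm}{\skp}{Q}}\\[6pt]
\text{(while-L)}\ \ \frac{\vdash Z:\rt{J'}{S}{\skp}{J}\qquad
  J=\MM_0^\dagger(Q)+\MM_1^\dagger(J')\qquad 0\preceq J}
  {\vdash Z:\rt{J}{\whl S}{\skp}{Q}}\\[6pt]
\text{(rank-L)}\ \ \frac{\begin{array}{c}
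  \vdash Z:\rt{J'}{S}{\skp}{J}\qquad
  J=\MM_0^\dagger(Q)+\MM_1^\dagger(J')\qquad J\text{ bounded}\\[2pt]
  \vdash Z:\rt{V'\otimes I}{S}{\skp}{V\otimes I}\qquad
  V=G+\MM_1^\dagger(V')\qquad G,V'\text{ positive}\\[2pt]
  V\otimes I\text{ densely finite}\qquad
  \forall\eps>0\ \exists c\ge0.\ \ 0\preceq J+(\eps V+cG)\otimes I
  \end{array}}{\vdash Z:\rt{J}{\whl S}{\skp}{Q}}
\end{gather*}
\textbf{Logical rule}
\[
\text{(duality)}\ \ \frac{\begin{array}{c}
  \vdash Z,(Y_1,Y_2,n)\in\YY(Q):\rt{P_1}{S_1}{\skp}{Y_1\otimes I}\\[2pt]
  \vdash Z,(Y_1,Y_2,n)\in\YY(Q):\rt{P_2}{\skp}{S_2}{I\otimes Y_2}
  \end{array}\qquad P_1+P_2\preceq P+nI}{\vdash Z:\rt{P}{S_1}{S_2}{Q}}
\]
\caption{The proof system. Each left rule has a symmetric right rule. Side
conditions must hold for all values of the logical variables. In (duality),
$P_1$ and $P_2$ may depend on $(Y_1,Y_2,n)$. In (seq), a program $S$ may be
read as $S;\skp$ or $\skp;S$.}
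\label{fig:rules}
\end{figure}

The rules appear in Figure~\ref{fig:rules}. An assertion is \emph{densely
finite} if it is finite on a dense subset of $\KK^1$. All rules except (rank)
and (duality) are taken from~\cite{qotl}, where the lower bounds required in
(if-L) and (while-L) hold automatically.

The new (duality) rule relies on Lemma~\ref{lem:valid}(3): against $\skp$,
none of the output of a program is left uncoupled, so one-sided judgments
measure the potentials exactly. Potentials may be negative, and for negative
invariants (while-L) would be unsound. It would derive
$\rt{-I}{W}{\skp}{-I}$, which says that $W$ is AST, for every loop $W$ with
body $\skp$. In (rank-L), the \emph{ranking assertion} $V$ decreases in
expectation by at least $G$ in each iteration. The expectation of $V$
therefore stays bounded and that of $G$ tends to zero. The last side
condition then prevents a negative expectation of $J$ from persisting in runs
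that never exit.

\begin{example}
Consider the walk on $x\in\mathbb N$ that stops at $0$ and otherwise moves up
with probability $p$ and down with probability $1-p$. Take $Q=-I$, and let
$V'$ be the expectation of $V$ after one step.

For $p=1/2$, use $J=-I$ and $V(x)=1+\sqrt x$. By strict concavity, $G>0$
everywhere. Since $\eps V\ge1$ outside a finite set, (rank-L) applies. It
proves AST, although the expected running time is infinite.

For $p=2/3$, use $J(x)=-2^{-x}$ and $V(x)=2^{-x/2}$. Then
$G\ge(1-2\sqrt2/3)V$ and $J\ge-V$. The rule proves the tight lower bound
$2^{-x}$ on the probability of termination.
\end{example}

\subsection{Soundness and Completeness}

\begin{theorem}[Soundness]\label{thm:sound}
Every rule of Figure~\ref{fig:rules} preserves validity. Hence
$\vdash Z:\rt{P}{S_1}{S_2}{Q}$ implies $\vDash Z:\rt{P}{S_1}{S_2}{Q}$.
\end{theorem}

Completeness takes three steps. The first shows that (rank-L) is always
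applicable. The ranking assertion is the expectation, over terminating runs
only, of a slowly growing function of the number of iterations.

\begin{lemma}[Existence of Ranking Assertions]\label{lem:rank}
For every loop $W=\whl S$ there are positive assertions $V,G$ on $\HH_1$ such
that
\begin{enumerate}
\item $V=G+\MM_1^\dagger(\sem S^\dagger(V))$;
\item $V\otimes I$ is densely finite;
\item for each $\eps>0$ there is $c\ge0$ with
 $\sem W^\dagger(I)\low\eps V+cG$.
\end{enumerate}
If $\HH_1$ is finite-dimensional, one can take $V$ bounded and
$G=\sem W^\dagger(I)$.
\end{lemma}

The second step is an induction on programs.

\begin{lemma}[One-Sided Weakest Preconditions]\label{lem:wp}
Let $S$ be any program, and let $A$ be a $Z$-indexed family of assertions on
$\HH_1$ that are all positive or all bounded. Then
\[
 \vdash Z:\rt{\sem S^\dagger(A)\otimes I}{S}{\skp}{A\otimes I}.
\]
The derivation does not use (duality). In the positive case it uses only
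positive assertions and does not use (rank). The symmetric statement holds
for right programs.
\end{lemma}

The last step is a single application of duality.

\begin{theorem}[Completeness for All Programs]\label{thm:complete}
For every admissible cone, all programs $S_1,S_2$ and all assertions $P,Q$,
\[
 \vDash Z:\rt{P}{S_1}{S_2}{Q}\quad\text{implies}\quad
 \vdash Z:\rt{P}{S_1}{S_2}{Q}.
\]
\end{theorem}
\begin{proof}
For $z\in Z$ and $(Y_1,Y_2,n)\in\YY(Q)$, put
$P_1=\sem{S_1}^\dagger(Y_1)\otimes I$ and
$P_2=I\otimes\sem{S_2}^\dagger(Y_2)$. The bounded case of Lemma~\ref{lem:wp}
derives both premises of (duality). By Lemma~\ref{lem:valid}(1) and
Theorem~\ref{thm:dp}, validity gives the side condition
$P_1+P_2\preceq P+nI$.
\end{proof}

The shape of this derivation depends only on $S_1$ and $S_2$. It is a finite
tree whenever their conditionals have finitely many branches.

\section{Negative Assertions Are Necessary}\label{sec:nogo}

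Our derivations pass through negative assertions even when $P$ and $Q$ are
positive. We now show that this cannot be avoided. In this section $\KK$ is
the full cone and each side has a single qubit $q$.

\subsection{Validity Detects Termination}
Let $M$ measure $q$ in the computational basis, and let
$\mathsf H,\mathsf X,\mathsf Z$ be the Hadamard and Pauli gates. Define
\begin{align*}
 \coin&\equiv q:=\ket0;\ q:=\mathsf H[q],\\
 L[S,S']&\equiv\coin;\ \mathbf{if}\ M=0\to(S;\coin)\ \ \Box\ \
    1\to(S';\coin;q:=\mathsf Z[q])\ \mathbf{fi}.
\end{align*}
Put $L_0\equiv L[\skp,\skp]$ and $N=\proj{01}+\proj{10}$.

\begin{proposition}\label{prop:gadget}
Let $t=\tr\sem S(\proj0)$ and $t'=\tr\sem{S'}(\proj1)$. Then
$\vDash\rt{0}{L[S,S']}{L_0}{N}$ if and only if $t=t'$.
\end{proposition}
\begin{proof}
On every normalized input, $L_0$ outputs $I/2$ and $L[S,S']$ outputs
$\rho_1=\frac t2\proj++\frac{t'}2\proj-$. If $t=t'$, then
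$\frac t2(\proj{00}+\proj{11})$ is a partial coupling of cost zero.
Conversely, a partial coupling $\sigma$ of cost zero is supported on the span
of $\ket{00}$ and $\ket{11}$, so $\tr_2\sigma$ is diagonal. Since $I/2$ has
trace one, $\tr\sigma\ge\tr\rho_1$, and therefore $\tr_2\sigma=\rho_1$. The
off-diagonal entry of $\rho_1$ is $(t-t')/4$.
\end{proof}

\subsection{Incompleteness of Positive Logics}
The next definition describes proof steps that learn about a subprogram only
through their premises. Subprograms are understood as occurrences in the
syntax tree.

\begin{definition}[Compositional Inference]\label{def:comp}
An inference consists of a set of premises and a conclusion, all of them
judgments. Let $S$ be the left program of its conclusion. The inference is
\emph{compositional} if
\begin{enumerate}
\item the left program of each premise is $S$, an immediate subprogram of
 $S$, or $\skp$;
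\item after any replacement of immediate subprograms of $S$ by other
 programs, made both in the premises and in the conclusion, validity of the
 premises implies validity of the conclusion.
\end{enumerate}
It is \emph{compositional up to AST} if (2) is required only when nothing is
replaced, or when neither $S$ nor any of the subprograms being replaced is
AST.
\end{definition}

\begin{theorem}[Incompleteness]\label{thm:nogo}
Consider a proof system whose judgments contain only positive assertions, and
let $W\equiv\coin;\whl\skp$.
\begin{enumerate}
\item If its inferences are compositional, it does not derive the valid
 loop-free judgment $\rt{0}{L_0}{L_0}{N}$.
\item If its inferences are compositional up to AST, it does not derive the
 valid judgment $\rt{0}{L[W,W]}{L_0}{N}$.
\end{enumerate}
\end{theorem}

The duality rule of~\cite[Fig.~1]{qotl} is compositional up to AST, because
it applies only to AST programs. The other rules of that figure are
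compositional, because they are sound for every choice of subprograms. The
same holds for the two-sided (if) and (while) rules of~\cite{qotl} with empty
context. By part~(2), all these rules together are incomplete. Part~(1)
confirms the expectation in~\cite{qotl} that compositional rules without its
duality rule are incomplete even for terminating programs.

In contrast, every rule of Figure~\ref{fig:rules} is compositional, by
Theorem~\ref{thm:sound}. So a complete compositional logic exists when
negative values are allowed, and does not exist when they are forbidden.

\section{Applications}\label{sec:app}

\subsection{Exact Couplings and Projective Predicates}
Other logics account for divergence differently~\cite{unruh,rqpd,liunruh},
and penalties let us vary this choice. Write
$\vDash_\kappa Z:\rt{P}{S_1}{S_2}{Q}$ if condition~(1) of
Theorem~\ref{thm:dp} holds for $\sem{S_1},\sem{S_2}$ and every $z\in Z$.
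Write $\vdash_\kappa$ for the conclusion of (duality) with $\YY_\kappa(Q)$ in
place of $\YY(Q)$. Its premises are still derived in Figure~\ref{fig:rules}.

\begin{theorem}\label{thm:kappa}
For every $\kappa$ and for all programs and assertions,
$\vDash_\kappa Z:\rt{P}{S_1}{S_2}{Q}$ if and only if
$\vdash_\kappa Z:\rt{P}{S_1}{S_2}{Q}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:sound} and Lemma~\ref{lem:valid}(3), the premises and
side condition of the rule imply condition~(2) of Theorem~\ref{thm:dp}.
Conversely, that condition is the side condition for the premises supplied by
Lemma~\ref{lem:wp}.
\end{proof}

For $\kappa=(\infty,\infty)$, validity asks for an \emph{exact} coupling
$\sigma\in\KK$ with $\tr(Q\sigma)\le\tr(P\rho)$ whenever $\tr(P\rho)$ is
finite. Given projectors $X$ and $Y$, take $P=\infty\cdot X^\perp$ and
$Q=Y^\perp$. The judgment then says that every input supported in $X$ has an
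exact output coupling supported in $Y$. For the full cone, this is the
projective logic $\mathsf{pqRHL}$, which~\cite{qotl} embeds for AST programs
only. For separable classical-quantum states in finite dimension, it is the
notion of validity of Unruh's logic~\cite{unruh}.

\subsection{Program Equivalence and Refinement}
Let $\HH_1=\HH_2$, let $\KK$ be the full or the separable cone, and put
$P_{sym}^\perp=\frac12(I-\mathsf{SWAP})$.

\begin{proposition}\label{prop:equiv}
For arbitrary programs, consider the judgment
$\vdash_\kappa\rt{\infty\cdot P_{sym}^\perp}{S_1}{S_2}{P_{sym}^\perp}$.
\begin{enumerate}
\item For $\kappa=(\infty,\infty)$, it is derivable if and only if
 $\sem{S_1}=\sem{S_2}$.
\item For $\kappa=(\infty,0)$, it is derivable if and only if
 $\sem{S_1}(\tau)\low\sem{S_2}(\tau)$ for all states $\tau$.
\end{enumerate}
\end{proposition}

\subsection{Total Correctness}
For the full cone and bounded $A,B$, Lemma~\ref{lem:valid}(3) shows that
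$\rt{-A\otimes I}{S}{\skp}{-B\otimes I}$ is valid exactly when
$A\low\sem S^\dagger(B)$. This is total correctness in the sense
of~\cite{ying}. By Lemma~\ref{lem:wp} and (csq), each such true statement has
a derivation that uses one ranking assertion per loop and does not use
duality. Taking $A=B=I$ discharges the AST side conditions of earlier logics
inside the proof system.

\section{Probabilistic Duality}\label{sec:prob}

Proposition~\ref{prop:gadget} depends on cancellation between off-diagonal
entries, and the obstruction disappears for classical programs. On the
diagonal cone, positive assertions amount to functions from pairs of memories
to $[0,\infty]$. Validity need only be checked on point masses, since
countable convex combinations preserve partial couplings. It therefore agrees
with validity in $\eRHL$~\cite{erhl} for probabilistic while-programs.

Let $\YY^+(Q)$ consist of the triples $(f_1,f_2,n)$ in which $f_1,f_2$ map
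memories to $[0,n]$ and $f_1(x)+f_2(y)\le Q(x,y)+n$ for all $x,y$.

\begin{theorem}\label{thm:prob}
For probabilistic programs, restrict Figure~\ref{fig:rules} to positive
assertions, delete the (rank) rules, and replace $\YY(Q)$ by $\YY^+(Q)$. The
resulting system is sound and complete for all programs and all positive
assertions.
\end{theorem}

\section{Related Work and Discussion}

\subsection{Relational Hoare Logics}
The method of combining one-sided weakest preconditions with duality
originates in $\eRHL$~\cite{erhl} and $\qOTL$~\cite{qotl}. Its most general
earlier form is in~\cite{inf}, which also allows negative assertions. There
they are a convenience, since for AST programs one can shift both assertions
of a judgment by a constant. Theorem~\ref{thm:nogo} shows that they become
essential when programs may diverge.

Partial couplings~\cite{qotl} descend from $\star$-couplings~\cite{erhl} and
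from the $\bot$-memories of Li and Unruh~\cite{liunruh}. Our penalties are in
the spirit of the several notions of correctness considered
in~\cite{liunruh}. That work calls a state separable if it is a countable sum
of product states. In finite dimension this gives our separable cone. In
infinite dimension the set of such sums is not closed~\cite{hsw}, and our
theorem concerns its closure. We do not treat recursive procedures or
adversary calls, which are present in~\cite{erhl}.

\subsection{Quantum Optimal Transport}
Duality theorems for quantum couplings appear in~\cite{strassen,qotl,inf}.
For the full cone, the formula in Theorem~\ref{thm:dual} can also be obtained
from~\cite{inf} by adjoining a divergence state as in~\cite{qotl}, and we
make little claim of novelty for it. Our proof is the standard perturbation
argument of convex duality~\cite{et}, together with a known compactness
criterion for bipartite states~\cite{hs}. It handles all cones at once and
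provides the semicontinuity needed for (rank-L).

\subsection{Termination and Lower Bounds}
Ying's complete rule for total correctness~\cite{ying} asks, for every
$\eps>0$, for a bound function on states that is constrained through the
semantics of the loop body. Li and Ying~\cite{liying} study ranking
supermartingales for quantum programs. Our (rank-L) is closest to the
probabilistic AST rules of McIver \textit{et al.}~\cite{mmkk} and of Majumdar
and Sathiyanarayana~\cite{ms}, which require progress on each sublevel set of
a supermartingale. The term $\eps V+cG$ plays that role without requiring any
operators to commute. The completeness proof in~\cite{ms} builds an unbounded
supermartingale by a diagonal argument going back to~\cite{msz}, and
Lemma~\ref{lem:rank} uses a related idea. For loops that may diverge,
\cite{ms} uses a sequence of certificates, whereas we use one and weight only
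the terminating runs. The choice of weights is the classical argument of de
la Vall\'ee Poussin. For other approaches to exact lower bounds, through
uniform integrability or uniqueness of fixed points, see~\cite{hark,kura}.

\section{Conclusion}
Relational reasoning with partial couplings has a complete compositional
proof system for all quantum while-programs. Duality reduces a judgment to
bounds on the expectations of signed observables, and one ranking assertion
per loop suffices to prove these bounds. The negative values can be
eliminated for probabilistic programs, but not for quantum programs.

\appendix

\section{Deferred Proofs in ``Quantum Couplings and Optimal Transport''}

\begin{lemma}[cf.~\cite{hs}]\label{lem:compact}
Suppose $\rho_{i,j}\to\rho_i$ in $\DD(\HH_i)$ for $i=1,2$, and let $\sigma_j$
be a partial coupling of $\rho_{1,j}$ and $\rho_{2,j}$. Then a subsequence of
$(\sigma_j)$ converges to a partial coupling of $\rho_1$ and $\rho_2$.
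\end{lemma}
\begin{proof}
Let $\delta>0$. There are finite-rank projectors $\Pi_i$ with
$\tr((I-\Pi_i)\rho_{i,j})\le\delta$ for all $j$: choose one that achieves
$\delta/2$ for the limit $\rho_i$, and enlarge it to handle the finitely many
remaining $j$. Put $\Pi=\Pi_1\otimes\Pi_2$. Since
$I-\Pi\low(I-\Pi_1)\boxplus(I-\Pi_2)$, we have
$\tr((I-\Pi)\sigma_j)\le2\delta$. By Cauchy--Schwarz,
\[
 \|(I-\Pi)\sigma_j\|_1\le
 \|(I-\Pi)\sigma_j^{1/2}\|_2\,\|\sigma_j^{1/2}\|_2\le\sqrt{2\delta}.
\]
Now $\sigma_j-\Pi\sigma_j\Pi=(I-\Pi)\sigma_j+\Pi\sigma_j(I-\Pi)$, so all the
$\sigma_j$ lie within $2\sqrt{2\delta}$ of a bounded subset of a
finite-dimensional space. As $\delta$ is arbitrary, the sequence is totally
bounded and has a convergent subsequence. The limit lies in the closed cone
$\KK$, and the three defining inequalities pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
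\emph{Semicontinuity and attainment.} Suppose $\rho_{i,j}\to\rho_i$ and
$T^\kappa_Q(\rho_{1,j},\rho_{2,j})\le r<\infty$ for all $j$. Choose partial
couplings $\sigma_j$ whose cost, penalties included, is at most $r+1/j$. This
cost is a lower semicontinuous function of the partial coupling and the two
states. Lemma~\ref{lem:compact} therefore yields a partial coupling of
$\rho_1,\rho_2$ of cost at most $r$. This proves lower semicontinuity. Taking
constant sequences proves attainment.

\emph{Convexity.} Call $(\sigma,\alpha_1,\alpha_2,\beta)$ a \emph{plan} if
$\sigma\in\KK$, $\alpha_i\in\TT(\HH_i)$, $\beta\ge0$, and
$\tr\sigma+\tr\alpha_1+\tr\alpha_2+\beta=1$. Its \emph{margins} are
$\rho_1=\tr_2\sigma+\alpha_1$ and $\rho_2=\tr_1\sigma+\alpha_2$, and its cost
is $\tr(Q\sigma)+\sum_i\kappa_i\tr\alpha_i$. The margins and $\sigma$
determine the plan, with $\beta=1+\tr\sigma-\tr\rho_1-\tr\rho_2$. Hence plans
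with margins $(\rho_1,\rho_2)$ correspond bijectively to partial couplings,
with the same cost. Plans form a convex set on which margins and cost are
affine. So $T^\kappa_Q$ is convex.

\emph{Duality.} Extend $T^\kappa_Q$ by $+\infty$ from the closed convex set
$\DD(\HH_1)\times\DD(\HH_2)$ to the real Banach space of pairs of
self-adjoint trace-class operators. The extension is convex, lower
semicontinuous and bounded below. A convex lower semicontinuous function from
a Banach space to $(-\infty,+\infty]$ is the supremum of its continuous
affine minorants~\cite[Ch.~I, Prop.~3.1]{et}. The continuous affine functions
on our space are
\[
 \ell(\rho_1,\rho_2)=\tr(Y_1\rho_1)+\tr(Y_2\rho_2)-n,
\]
with $Y_i$ bounded self-adjoint and $n$ real. Such an $\ell$ is a minorant if
and only if every plan satisfies
\[
 \tr\big((Y_1\boxplus Y_2-nI)\sigma\big)
 +\sum_i\tr\big((Y_i-nI)\alpha_i\big)-n\beta
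 \ \le\ \tr(Q\sigma)+\sum_i\kappa_i\tr\alpha_i .
\]
Plans with a single nonzero component give the three
inequalities~\eqref{eq:dual} and $n\ge0$. Conversely, these four conditions
imply the displayed inequality term by term. The minorants are thus exactly
the functions given by $\YY_\kappa(Q)$.
\end{proof}

\section{Deferred Proofs in ``A Complete Quantum Relational Hoare Logic''}

\begin{proof}[Proof of Lemma~\ref{lem:valid}]
By (K1), closedness of $\KK$ and induction on programs, every $\sem S$
preserves $\KK$.

(1) By (K2), the tensor product of the two outputs lies in $\KK$. It is a
partial coupling, because the traces $t_1,t_2$ of the outputs satisfy
$(1-t_1)(1-t_2)\ge0$. This settles inputs with $\tr(P\rho)=\infty$. For the
other inputs, use attainment in Theorem~\ref{thm:dual}.

(2) By homogeneity it suffices to consider $\rho\in\KK^1$. The right output
then has trace one, so the third condition on a partial coupling reads
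$\tr\sigma\ge\tr\sem S(\tr_2\rho)$. Its conjunction with
$\tr_2\sigma\low\sem S(\tr_2\rho)$ is equivalent to
$\tr_2\sigma=\sem S(\tr_2\rho)$.

(3) The state $\sem S(\rho)\in\KK$ meets both marginal conditions in~(2).
Every $\sigma$ that meets them has
$\tr((A\otimes I)\sigma)=\tr((\sem S^\dagger(A)\otimes I)\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Fix the logical variables. The rules (skip) and (csq) are immediate. For
one-sided rules we construct witnesses as in Lemma~\ref{lem:valid}(2).

\textbf{(seq).} Let $\rho\in\KK^1$, let $\rho_1,\rho_2$ be the outputs of
$S_1,S_2$, and put $\FF_i=\sem{S_i'}$. The first premise gives a partial
coupling $\sigma$ of $\rho_1,\rho_2$ with $\tr(Q\sigma)\le\tr(P\rho)$. Set
$t=\tr\sigma$, $\alpha_1=\rho_1-\tr_2\sigma$ and
$\alpha_2=\rho_2-\tr_1\sigma$. The $\alpha_i$ are positive, and
$t+\tr\alpha_1+\tr\alpha_2\le1$. If $t>0$, apply the second premise to
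$\sigma/t$ and let $\tau$ be $t$ times the resulting partial coupling. If
$t=0$, let $\tau=0$. In both cases $\tau\in\KK$,
$\tr(R\tau)\le\tr(Q\sigma)$, and
\begin{gather*}
 \tr_2\tau\low\FF_1(\tr_2\sigma)\low\FF_1(\rho_1),\qquad
 \tr_1\tau\low\FF_2(\tr_1\sigma)\low\FF_2(\rho_2),\\
 \tr\FF_1(\tr_2\sigma)+\tr\FF_2(\tr_1\sigma)\le t+\tr\tau .
\end{gather*}
Since the $\FF_i$ do not increase trace,
\[
 \tr\FF_1(\rho_1)+\tr\FF_2(\rho_2)\le
 t+\tr\tau+\tr\alpha_1+\tr\alpha_2\le1+\tr\tau .
\]
So $\tau$ is a partial coupling of the final outputs, and
$\tr(R\tau)\le\tr(P\rho)$.

\textbf{(atom-L).} The state $\EE_a(\rho)$ is a witness for $\rho$.

\textbf{(if-L).} The precondition is an assertion, since it equals
$\sum_m\MM_m^\dagger(P_m+cI)-cI$. Let $\sigma_m$ be a witness of the $m$th
premise for $\MM_m(\rho)$. We have
$\sum_m\tr_1\sigma_m\low\sum_m\tr_1\MM_m(\rho)=\tr_1\rho$. Hence
$\sigma=\sum_m\sigma_m$ converges in $\KK$ and meets both marginal
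conditions. By~\eqref{eq:add},
$\tr(Q\sigma)\le\sum_m\tr(P_m\MM_m(\rho))$.

\textbf{(while-L).} Write $W$ for the loop and let $\rho\in\KK$. Put
$\rho_0=\rho$, and let $\rho_{k+1}$ be a witness of $\rt{J'}{S}{\skp}{J}$ for
$\MM_1(\rho_k)$. Then
\begin{align*}
 \tr_2\rho_k&=(\sem S\circ\MM_1)^k(\tr_2\rho),\\
 \tr_1\MM_0(\rho_k)+\tr_1\rho_{k+1}&\low\tr_1\rho_k,\\
 \tr(Q\MM_0(\rho_k))+\tr(J\rho_{k+1})&\le\tr(J\rho_k),
\end{align*}
where the last line uses $J=\MM_0^\dagger(Q)+\MM_1^\dagger(J')$. Let
$\sigma_k=\sum_{j<k}\MM_0(\rho_j)$. The second line gives
$\tr_1\sigma_k\low\tr_1\rho$. So $\sigma_k$ increases to some $\sigma\in\KK$
with $\tr_1\sigma\low\tr_1\rho$. The first line gives
$\tr_2\sigma=\sem W(\tr_2\rho)$. Iterating the third gives
$\tr(Q\sigma_k)+\tr(J\rho_k)\le\tr(J\rho)$. Both summands are bounded below
and $Q$ is lower semicontinuous, so
\begin{equation}\label{eq:loop}
 \tr(Q\sigma)+\liminf_{k\to\infty}\tr(J\rho_k)\le\tr(J\rho).
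\end{equation}
If $0\preceq J$, it follows that $\sigma$ is a witness.

\textbf{(rank-L).} The derivation of~\eqref{eq:loop} did not use positivity
of $J$, and we keep its notation. Put $v_k=\tr(V\tr_2\rho_k)$ and
$g_k=\tr(G\tr_2\rho_k)$, and suppose first that $v_0<\infty$. By
Lemma~\ref{lem:valid}(3), the second premise says that
$\sem S^\dagger(V)\otimes I\preceq V'\otimes I$. Evaluating at
$\MM_1(\rho_k)\in\KK$ gives $v_{k+1}\le\tr(V'\MM_1(\tr_2\rho_k))$. Since
$V=G+\MM_1^\dagger(V')$, we obtain
\[
 g_k+v_{k+1}\le v_k .
\]
All terms are nonnegative, so $v_k\le v_0$ and $g_k\to0$. For $\eps>0$, the
last side condition gives a constant $c$ with
$\tr(J\rho_k)\ge-\eps v_0-cg_k$ for all $k$. Letting $k\to\infty$ and then
$\eps\to0$ shows that $\liminf_k\tr(J\rho_k)\ge0$. By~\eqref{eq:loop},
$\sigma$ is a witness.

As $V\otimes I$ is densely finite, we have proved
\[
 T_Q(\sem W(\tr_2\rho),\tr_1\rho)\le\tr(J\rho)
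\]
on a dense subset of $\KK^1$. The left side is lower semicontinuous in $\rho$
by Theorem~\ref{thm:dual}. The right side is continuous because $J$ is
bounded. Hence the inequality holds on all of $\KK^1$, and
Lemma~\ref{lem:valid}(1) gives validity.

\textbf{(duality).} By Lemma~\ref{lem:valid}(3) and its mirror image,
\[
 \sem{S_1}^\dagger(Y_1)\boxplus\sem{S_2}^\dagger(Y_2)
 \preceq P_1+P_2\preceq P+nI
\]
for all $(Y_1,Y_2,n)\in\YY(Q)$. Apply Theorem~\ref{thm:dp} and
Lemma~\ref{lem:valid}(1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Let $\Phi(A)=\MM_1^\dagger(\sem S^\dagger(A))$ and
$E_k=\Phi^k(M_0^\dagger M_0)$. The expectation of $E_k$ is the probability of
exiting after exactly $k$ iterations. The $E_k$ are positive, and
$\sum_kE_k=\sem W^\dagger(I)\low I$.

The trace class has a countable dense subset, so there is a dense sequence
$(\omega_j)_{j\ge1}$ in $\KK^1$. Put $\omega=\sum_j2^{-j}\tr_2\omega_j$ and
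$p_k=\tr(E_k\omega)$, so that $\sum_kp_k\le1$. Choose $k_1<k_2<\cdots$ with
$\sum_{k\ge k_l}p_k\le2^{-l}$, and define
\[
 w_k=1-2^{-k-1}+\#\{l\ge1:k_l\le k\}\quad(k\ge0),\qquad w_{-1}=0 .
\]
This sequence is strictly increasing and unbounded, and
$\sum_kw_kp_k\le1+\sum_l2^{-l}=2$. Define the positive assertions
\[
 V=\sum_{k\ge0}w_kE_k,\qquad G=\sum_{k\ge0}(w_k-w_{k-1})E_k .
\]

(1) We have $\Phi(V)=\sum_{k\ge0}w_kE_{k+1}=\sum_{k\ge0}w_{k-1}E_k$, so
$V=G+\Phi(V)$.

(2) For every $j$, $\tr((V\otimes I)\omega_j)\le2^j\tr(V\omega)\le2^{j+1}$.

(3) Given $\eps>0$, only finitely many $k$ have $\eps w_k<1$. Choose $c\ge0$
such that $c(w_k-w_{k-1})\ge1$ for those $k$. Every $E_k$ then has
coefficient at least one in $\eps V+cG$.

In finite dimension, the operators $A$ with $\Phi^k(A)\to0$ form a
$\Phi$-invariant subspace on which $\Phi$ has spectral radius less than one.
This subspace contains $E_0$ because $\sum_kE_k$ converges. So $\|E_k\|$
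decays exponentially. The weights $w_k=k+1$ then give a bounded $V$ and
$G=\sem W^\dagger(I)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wp}]
We abbreviate $\vdash Z:\rt{B\otimes I}{S}{\skp}{A\otimes I}$ to
$\vdash\{B\}S\{A\}$. We first prove the positive case for all programs, and
then the bounded case, each by induction on the program. The maps
$\sem S^\dagger$ preserve positivity and boundedness.

In both inductions, the cases $\skp$, $a$ and $S;S'$ follow from (skip),
(atom-L) and (seq). Conditionals follow from (if-L) with
$P_m=\sem{S_m}^\dagger(A)\otimes I$ and~\eqref{eq:add}. The common lower
bound is $0$ in the positive case and $-\|A\|I$ in the bounded case.

For $W=\whl S$, put $B=\sem W^\dagger(A)$ and $B'=\sem S^\dagger(B)$. The
induction hypothesis gives $\vdash\{B'\}S\{B\}$. The identity
$\sem W=\MM_0+\sem W\circ\sem S\circ\MM_1$ gives
\[
 B=\MM_0^\dagger(A)+\MM_1^\dagger(B').
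\]
Take $J=B\otimes I$, $J'=B'\otimes I$ and $Q=A\otimes I$. If $A$ is positive,
so is $B$, and (while-L) yields $\vdash\{B\}W\{A\}$.

If $A$ is bounded, so is $B$. Take $V,G$ from Lemma~\ref{lem:rank} and put
$V'=\sem S^\dagger(V)$. The positive case, already established, gives
$\vdash\{V'\}S\{V\}$. Parts~(1) and~(2) of Lemma~\ref{lem:rank} are side
conditions of (rank-L), and only the last side condition remains. Let
$r=\|A\|+1$. From $0\low A+rI$ we get $0\low B+r\sem W^\dagger(I)$. Given
$\eps>0$, part~(3) applied to $\eps/r$ gives $c$ with
$0\low B+\eps V+rcG$. Thus (rank-L) yields $\vdash\{B\}W\{A\}$.
\end{proof}

\section{Deferred Proofs in ``Negative Assertions Are Necessary''}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Let $S=\skp$ in part~(1) and $S=W$ in part~(2). On every normalized input,
$S$ terminates with probability $1$ and $1/2$, respectively. Let
\[
 \abort\equiv q:=\ket0;\ q:=\mathsf X[q];\ \whl\skp,
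\]
so that $\sem\abort=0$. By Proposition~\ref{prop:gadget},
$\rt{0}{L[S,S]}{L_0}{N}$ is valid and $\rt{0}{L[S,\abort]}{L_0}{N}$ is not.

Let $o$ be the occurrence of $S$ in the second branch of $L[S,S]$. For an
occurrence $U$ of a subprogram of $L[S,S]$, let $U^\circ$ be $U$ with $o$
replaced by $\abort$ if $U$ contains $o$, and let $U^\circ=U$ otherwise. We
claim that if $Z:\rt{P}{U}{S_2}{Q}$ is derivable, then
$Z:\rt{P}{U^\circ}{S_2}{Q}$ is valid. The theorem follows by taking
$U=L[S,S]$.

The system is sound, by condition~(2) of Definition~\ref{def:comp} with
nothing replaced. We prove the claim by induction on the derivation.
\begin{itemize}
\item If $U$ does not contain $o$, the claim is soundness.
\item If $U=o$, the left output of the new judgment is $0$. Then $\sigma=0$
 is a partial coupling, and $\tr(Q\sigma)=0\le\tr(P\rho)$ because $P$ is
 positive.
\item Otherwise $o$ lies in an immediate subprogram $U_1$ of $U$. Replace
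 $U_1$ by $U_1^\circ$ in the last inference. In part~(2) this replacement is
 permitted, because every subprogram of $L[W,W]$ that contains $o$ terminates
 with probability $1/2$, so neither $U$ nor $U_1$ is AST. The premises about
 $U$ or $U_1$ become valid judgments by the induction hypothesis. The other
 premises are unchanged, and valid by soundness. By condition~(2), the new
 conclusion is valid.\qedhere
\end{itemize}
\end{proof}

\section{Deferred Proofs in ``Applications'' and ``Probabilistic Duality''}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
We use the standard description of equality by the symmetric
subspace~\cite{unruh,rqpd}. If $\tr(P_{sym}^\perp\sigma)=0$, then $\sigma$ is
invariant under swapping the factors, so its marginals agree. Conversely, a
state with spectral decomposition $\tau=\sum_ip_i\proj{e_i}$ is both
marginals of $\sum_ip_i\proj{e_i}\otimes\proj{e_i}$, which is separable and
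supported on the symmetric subspace.

Hence the inputs on which the precondition is finite, and therefore zero,
have exactly the marginals $(\tau,\tau)$ with $\tau\in\DD^1$. For the same
reason, $T^\kappa_{P_{sym}^\perp}(\tau_1,\tau_2)=0$ is equivalent to
$\tau_1=\tau_2$ when $\kappa=(\infty,\infty)$, and to $\tau_1\low\tau_2$ when
$\kappa=(\infty,0)$. Here we use attainment, and the fact that an infinite
penalty forces the corresponding marginal to be exact. Now apply
Theorem~\ref{thm:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
Viewing functions as diagonal operators, we have $\YY^+(Q)\subseteq\YY(Q)$
by~\eqref{eq:add}. Given $(Y_1,Y_2,n)\in\YY(Q)$, put
$f_i(x)=\max\{0,\langle x|Y_i|x\rangle\}\in[0,n]$. If $f_1(x)$ and $f_2(y)$
are both nonzero, then $f_1(x)+f_2(y)\le Q(x,y)+n$ by~\eqref{eq:dual}.
Otherwise their sum is at most $n$, and $n\le Q(x,y)+n$ since $Q$ is
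positive. So $(f_1,f_2,n)\in\YY^+(Q)$. Moreover,
$\tr(f_i\rho_i)\ge\tr(Y_i\rho_i)$ for diagonal $\rho_i$.

On diagonal states, the supremum in Theorem~\ref{thm:dual} may therefore be
taken over $\YY^+(Q)$. For probabilistic programs, Theorem~\ref{thm:dp} then
holds with $\YY^+(Q)$ as well. Soundness of the modified rule follows as in
Theorem~\ref{thm:sound}. Completeness follows as in
Theorem~\ref{thm:complete}, using the positive case of Lemma~\ref{lem:wp}.
\end{proof}

\end{document}
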